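\documentclass[aps,prd,reprint,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\ext}{ext}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{The other half: exact static two-body potential in harmonic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum all the static diagrams of the two-body problem in General Relativity, bulk vertices included, for any mass ratio. The computation is done in dimensional regularization, with the harmonic condition imposed exactly. We show that linearly coupled point sources on a line interact like uniform Newtonian rods to all orders in $G$. This was known for two bodies through second self-force order and was open beyond it. The two-body potential reduces to an elementary function of two worldline parameters, which obey polynomial equations. These have a unique physical solution at every separation, so that the effective two-body horizon found by resumming worldline vertices alone disappears. The branch point moves to negative $G$, where it fixes the radius of convergence of the post-Newtonian series.
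\end{abstract}

\maketitle

\section{Introduction}

The observation of merging black holes \cite{LIGO} has made the two-body problem of General Relativity (GR) a precision subject. In the Effective Field Theory approach \cite{GR}, its post-Newtonian (PN) expansion is a sum of Feynman diagrams with two kinds of vertices, on the worldlines and in the bulk. Kuntz \cite{Kuntz} summed the worldline vertices with one einbein $e_a$ per body. For two masses at rest at a distance $r$, and without bulk vertices, he found
\begin{equation} \label{eq:kuntz}
e_1^2 = 1-\frac{2Gm_2}{e_2 r}\;, \qquad e_2^2 = 1-\frac{2Gm_1}{e_1 r}\;.
\end{equation}
The physical root becomes complex below a critical distance, which he interpreted as an effective two-body horizon. Since bulk vertices enter at 1PN order, Eq.~\eqref{eq:kuntz} is complete only at Newtonian order.

Much has since been learned about the static sector. The potential was computed at 5PN \cite{Foffa,Blumlein}, 6PN \cite{6PN} and 7PN order \cite{7PN}, and then through $G^{12}$ \cite{LiuYuan}. A recursive matching of multipoles reached $G^{36}$ and gave, under some continuation and boundary assumptions, rational coefficients at every order \cite{LMWZ}. Closed forms in $G$ are known at first \cite{LiuYuan,Monteiro1} and second \cite{LiuZhang,Monteiro2} self-force (SF) order. With the usual gauge-fixing weight, the 2SF term involves elliptic integrals. When the harmonic condition holds exactly it is algebraic, and Liu and Zhang \cite{LiuZhang} noticed that it matches the energy of two Newtonian rods. They left open whether this description survives at 3SF order. To our knowledge no closed form is available at finite mass ratio, for any weight of the harmonic gauge-fixing term.

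In this article we show that the rod description holds at every SF order, and for any number of collinear bodies. For two bodies the sum of all static diagrams in the exact harmonic gauge is then
\begin{equation} \label{eq:main}
\boxed{\;V(r)=\ext_{e_1,e_2}\left[m_1(e_1-1)+m_2(e_2-1)+\frac{r}{2G}\ln\frac{1+e_1^2e_2^2}{e_1^2+e_2^2}\right]\;}
\end{equation}
where $\ext$ denotes the stationary value. The difficulty lies in the regularization. In $3+\ep$ spatial dimensions, terms of order $\ep$ in the field equations leave finite multipole moments on the bodies \cite{LiuZhang,Monteiro2,LMWZ}. We derive a three-dimensional equation which governs all these moments, and we solve it.

We then use Eq.~\eqref{eq:main} to answer a question that no finite PN or SF order can settle, namely whether the critical distance of Ref.~\cite{Kuntz} survives the bulk vertices. In this gauge it does not, for any mass ratio.

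We set $c=1$ and use the mostly plus signature. The number of spatial dimensions is $d=n+2$, with $n=1+\ep$.

\section{Integrating out the static field} \label{sec:setup}

We write the metric in the variables of Ref.~\cite{KS}, $ds^2=-e^{2\phi}dt^2+e^{-2\phi/n}\gamma_{ij}dx^idx^j$. The static potential is the stationary value of $E-\sum_a m_a$, where
\begin{equation} \label{eq:energy}
E=\frac{1}{16\pi G}\int d^dx\sqrt\gamma\left[\frac{n+1}{n}(\nabla\phi)^2-\mathcal R+\frac{1}{2\lambda}\gamma_{ij}\,\Delta x^i\Delta x^j\right]+\sum_a m_ae^{\phi(\mathbf x_a)}\;.
\end{equation}
Here $\mathcal R$ and $\Delta$ are the curvature and the scalar Laplacian of $\gamma$. As in Ref.~\cite{Monteiro2}, an auxiliary field turns the gauge-fixing term into $4\nabla B_i\cdot\nabla x^i-8\lambda\gamma^{ij}B_iB_j$. Most PN computations take $\lambda=1$. We take $\lambda=0$, so that $B_i$ enforces $\Delta x^i=0$. The two potentials differ, because bodies held at rest are off shell, and they are related order by order by a redefinition of the worldlines \cite{LiuYuan,LiuZhang}. Equation~\eqref{eq:kuntz} is the same for every $\lambda$, since a static source is conserved in the linearized theory.

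The einbeins which make the coupling linear in $\phi$ are introduced by
\begin{equation}
m_ae^{\phi}=\ext_{e_a}\;m_ae_a\,(1-\ln e_a+\phi)\;.
\end{equation}
At the stationary point $e_a=\sqrt{-g_{00}(\mathbf x_a)}$ is the redshift, as in Ref.~\cite{Kuntz}, and $J_a=m_ae_a$ is the linear source of Refs.~\cite{7PN,LiuYuan}. Integrating out the fields gives
\begin{equation} \label{eq:legendre}
E=\ext_{e_a}\Big[\sum_a m_ae_a(1-\ln e_a)+W\Big]\;,
\end{equation}
where $W(J_a,\mathbf x_a)$ is the sum of all connected tree diagrams with sources $J_a\phi(\mathbf x_a)$. It contains every bulk vertex.

Let the bodies lie on the $z$ axis at distinct points $z_a$, and set $\mu_a=GJ_a$. We will show in Section~\ref{sec:rods} that every order of $W$ in $G$ is finite at $d=3$, and that the series sums to
\begin{equation} \label{eq:rods}
W=-\frac{1}{4G}\sum_{a<b}\int_{z_a-\mu_a}^{z_a+\mu_a}dz\int_{z_b-\mu_b}^{z_b+\mu_b}\frac{dz'}{|z-z'|}\;.
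\end{equation}
In particular, the diagrams of $W$ which connect three or more collinear bodies add up to zero.

Let us first deduce Eq.~\eqref{eq:main}. For two bodies we define $x_a=\mu_a/r$ and $x_\pm=x_1\pm x_2$. The integral gives
\begin{equation} \label{eq:calW}
\mathcal W\equiv-\frac{GW}{r}=\frac{\Lambda(x_+)-\Lambda(x_-)}{4}\;,\qquad \Lambda(x)=(1+x)\ln(1+x)+(1-x)\ln(1-x)\;.
\end{equation}
The einbein equations are $\ln e_a=-\partial\mathcal W/\partial x_a$. Since $\Lambda'=2\artanh x$, their sum and difference read
\begin{equation} \label{eq:xpm}
x_+=\frac{1-e_1^2e_2^2}{1+e_1^2e_2^2}\;,\qquad x_-=\frac{e_1^2-e_2^2}{e_1^2+e_2^2}\;.
\end{equation}
With $x_a=Gm_ae_a/r$, we obtain the polynomial equations which replace Eq.~\eqref{eq:kuntz}:
\begin{equation} \label{eq:poly}
\frac{Gm_1}{r}\,(e_1^2+e_2^2)(1+e_1^2e_2^2)=e_1(1-e_2^4)\;,\qquad (1\leftrightarrow2)\;.
\end{equation}
The force is
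\begin{equation} \label{eq:force}
\frac{dV}{dr}=\frac{\partial W}{\partial r}=\frac{1}{4G}\ln\frac{1-x_-^2}{1-x_+^2}=\frac{1}{2G}\ln\frac{1+e_1^2e_2^2}{e_1^2+e_2^2}\;.
\end{equation}
As $W$ is homogeneous of degree one in $(J_a,r)$, Eq.~\eqref{eq:legendre} becomes $E=J_1+J_2+r\,\partial_rW$. Hence $V$ equals the bracket in Eq.~\eqref{eq:main}. Differentiating that bracket with respect to $e_a$ gives back Eq.~\eqref{eq:poly}.

\section{From point particles to rods} \label{sec:rods}

In this Section all fields are formal power series in $G$, at fixed $J_a\neq0$. We first show that they have a limit at $d=3$ in suitable coordinates. We then determine the multipoles of this limit, and finally read off the forces.

\subsection{Field equations}

For $\lambda=0$ the fields obey $\Delta x^i=0$ and
\begin{equation} \label{eq:eom}
\Delta\phi=\frac{8\pi n}{n+1}\sum_a\mu_a\delta_a\;,\qquad
\mathcal R_{ij}=\frac{n+1}{n}\partial_i\phi\,\partial_j\phi+4\,\partial_{(i}B_{j)}\;,\qquad
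\Delta B_i=-4\pi\sum_a\mu_a\,\partial_i\phi(\mathbf x_a)\,\delta_a\;,
\end{equation}
where $\delta_a$ is the covariant delta function. The last equation follows from the Bianchi identity \cite{LiuZhang,Monteiro2}. For collinear bodies the transverse components of $B_i$ have no source and vanish. The remaining component $B\equiv B_z$ has charges
\begin{equation} \label{eq:f}
f_a=-\mu_a\,\partial_z\phi(\mathbf x_a)=-G\,\frac{\partial W}{\partial z_a}=\mathcal O(G^2)\;,\qquad \sum_af_a=0\;.
\end{equation}
We are left with $d$-dimensional gravity coupled to three harmonic scalars $\phi$, $B$ and $z$, which can be studied in any coordinates. Our goal is to compute $f_a$.

The diagrams solve Eq.~\eqref{eq:eom} by iterated Poisson integrals at generic $\ep$. We use the standard description of such integrals \cite{BDE}. Near body $a$ they have an expansion in powers $r_a^{p-j\ep}$ of the distance to the body, which can be differentiated term by term, and their value on the body is that of the $j=0$ part. For an axisymmetric scalar we write
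\begin{equation} \label{eq:class}
F\sim\sum_{j\geq0}\;\sum_{p\geq-j}s^j\,r_a^p\,F_{jp}(\cos\theta;\ep)\;,\qquad s=r_a^{-\ep}\;.
\end{equation}
The $F_{jp}$ are polynomials in $\cos\theta$, the $j=0$ part is a Cartesian Taylor series, and $j$ is bounded at each order in $G$. The bound $p\geq-j$ expresses that the bodies are minimally coupled. It holds for the monopole $r_a^{-n}=s/r_a$, the only singular term which the worldline inserts. It is inherited at each vertex, because a vertex has at most two derivatives and the Poisson integral restores two powers of $r_a$. The form \eqref{eq:class} is also preserved by perturbative changes of coordinates which multiply the cylindrical radius by a series of this form and shift $z$ by terms with $p\geq1-j$.

Axial symmetry gives $\gamma=g_{AB}dx^Adx^B+R^2d\Omega_n^2$, with $g$ a metric on a half-plane. We set $w=|\nabla R|^2$, which equals $1$ on the axis since $\gamma$ is smooth away from the bodies. Let $\tau_{AB}$ be the $g$-traceless part of the source of $\mathcal R_{AB}$ in Eq.~\eqref{eq:eom}, so that the traceless part of $\nabla_A\nabla_BR$ is $-R\,\tau_{AB}/n$. Together with the components of Einstein's equations along the sphere, this gives
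\begin{equation} \label{eq:Rw}
R\,\nabla_g^2R=\ep\,(1-w)\;,\qquad \partial_A\big[R^\ep(1-w)\big]=\frac2n\,R^n\,\tau_{AB}\nabla^BR\;.
\end{equation}

Following Ref.~\cite{LiuZhang}, we use $z$ and its conjugate as coordinates. The form $R^n\star dz$ is closed and has no flux around the bodies, so we can define $\rho$ by $\rho^nd\rho=R^n\star dz$, with $\rho=0$ on the whole axis. Writing $R=\rho\,e^C$, the metric $g$ is conformal to $dz^2+e^{-2nC}d\rho^2$. Away from the bodies, and with subscripts denoting derivatives, the scalar equations and the first of Eqs.~\eqref{eq:Rw} become
\begin{gather}
\rho^{-n}\big(\rho^ne^{2nC}\phi_\rho\big)_\rho+\phi_{zz}=0\;,\qquad \rho^{-n}\big(\rho^ne^{2nC}B_\rho\big)_\rho+B_{zz}=0\;,\label{eq:scalars}\\
e^{2nC}\Big[C_{\rho\rho}+\frac{n+2}{\rho}C_\rho+(n+1)C_\rho^2\Big]+C_{zz}-\ep\,C_z^2=\ep\,\frac{1-w}{w}\Big[C_z^2+e^{2nC}\Big(\frac1\rho+C_\rho\Big)^2\Big]\;.\label{eq:C}
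\end{gather}
At each order in $G$ these are flat Poisson equations, in dimension $D=d$ for $\phi$ and $B$ and in dimension $D=d+2$ for $C$.

\subsection{The three-dimensional limit} \label{sec:limit}

Suppose that we set $\ep=0$ in the coefficients $F_{jp}$ but keep $s$ as an independent constant. The field equations hold separately for each power of $s$, and $r_a\partial_{r_a}s=-\ep s$. We therefore obtain a formal three-dimensional solution for every value of $s$. Let us classify such solutions of Eqs.~\eqref{eq:scalars} and \eqref{eq:C}, from which $w$ drops out at $\ep=0$.

At $\ep=0$ the function $R$ is harmonic on the half-plane. With its conjugate $\zeta$ it forms Weyl's coordinates \cite{Weyl}, in which $\phi$, $B$ and $z$ obey the flat Laplace equation. We can thus generate solutions by choosing $\phi$, $B$ and $z-z_a-\zeta$ to be $\mathcal O(G)$ sums of flat harmonics $s^jr_a^pP_l(\cos\theta)$ in these coordinates, with $p=l$ or $p=-l-1$. We require $p\geq-j$ for $\phi$ and $B$, and $p\geq1-j$, $l\geq1$ for $z$. A term $r_a^pP_l$ in $z$ adds $R^2r_a^{p-1}P_l'/(p+1)$ to $\rho^2/2$. Changing to the coordinates $(\rho,z)$ therefore gives an exact solution of the form \eqref{eq:class}.

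Every solution of that form, truncated at any order, arises in this way. Indeed, if two solutions agree below order $G^N$, their difference at that order is a flat harmonic series, in three dimensions for $\phi$ and $B$ and in five for $C$. The five-dimensional harmonics are precisely the functions $r_a^{p-1}P_l'$ with $l\geq1$. The difference can thus be absorbed in the Weyl data. In particular, \textit{a solution through order $G^{N-1}$ extends to order $G^N$ without logarithms.}

This excludes poles in $\ep$, by a mechanism also used in Ref.~\cite{LMWZ}. Call a field regular if it is holomorphic at $\ep=0$, along with the coefficients and remainders of its expansions \eqref{eq:class}. Assume that all fields are regular below order $G^N$. At order $G^N$ the Poisson sources of $\phi$ and $B$ are then regular, and so is $f_a$ by Eq.~\eqref{eq:f}. A source term $s^jr_a^{p-2}$ with $j\geq1$ and angular momentum $l$ is integrated by dividing by
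\begin{equation} \label{eq:divisor}
(p-j\ep-l)\,(p-j\ep+l+D-2)\;.
\end{equation}
For $p\geq-j$ this vanishes identically only for the monopole $s/r_a$ in $D=d$, whose coefficient is fixed by the charge. Otherwise it has at most a simple zero at $\ep=0$. At such a zero the numerator vanishes too, since the three-dimensional equation has a solution without logarithms. All coefficients with $j\geq1$ are therefore regular.

After subtracting enough of these terms, multiplied by a cutoff function, the rest of the solution is a convergent Newtonian integral, holomorphic in $\ep$. There is no difficulty at infinity: $B$ has no total charge, so all sources fall at least as $|\mathbf x|^{-3}$, up to an arbitrarily small power. Hence $\phi$ and $B$ are regular at order $G^N$. Integrating the second of Eqs.~\eqref{eq:Rw} from the axis shows next that $(1-w)/\rho^2$ is regular. The source of $C$ is then regular, and the argument based on Eq.~\eqref{eq:divisor} applies to $C$ as well. This completes the induction.

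\subsection{An equation for the multipoles}

The limit is a Weyl solution, but its multipoles are ratios $\ep/\ep$ which remain to be found. We work near one body and collect the scalars in a vector,
\begin{equation}
\Phi=\big(\phi,\;B/G,\;G(z-z_a)\big)\;,\qquad \Phi\cdot\tilde\Phi=\Phi^1\tilde\Phi^1+\Phi^2\tilde\Phi^3+\Phi^3\tilde\Phi^2\;.
\end{equation}
The factors of $G$ make every component $\mathcal O(G)$. At $\ep=0$ we have $\mathcal R_{ij}=2\,\partial_i\Phi\cdot\partial_j\Phi$. In Weyl coordinates, to which $r_a$ and $\theta$ refer from now on,
\begin{equation}
\Phi=\Phi_{\rm reg}-\sum_{l\geq0}\nu_l\,\frac{P_l(\cos\theta)}{r_a^{l+1}}\;,\qquad g=e^{2k}(dR^2+d\zeta^2)\;,\qquad k=\tfrac12\kappa[\Phi,\Phi]\;.
\end{equation}
Here $\Phi_{\rm reg}$ is a harmonic Taylor series, and the bilinear function $\kappa$ of two harmonic fields is defined by
\begin{equation} \label{eq:kappa}
\partial_R\,\kappa[\Phi,u]=2R\,(\Phi_R\cdot u_R-\Phi_\zeta\cdot u_\zeta)\;,\qquad \partial_\zeta\,\kappa[\Phi,u]=2R\,(\Phi_R\cdot u_\zeta+\Phi_\zeta\cdot u_R)\;,
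\end{equation}
with $\kappa=0$ on the upper half-axis. We regard the multipoles as a line distribution $\nu$. It acts on a vector $u$ of harmonic polynomials, with axis values $\sum_lu_l\zeta^l$, by $\langle\nu,u\rangle=\sum_l\nu_l\cdot u_l$.

Both $\nu$ and $\Phi_{\rm reg}$ depend on $s$. The $d$-dimensional flux of $\nabla\Phi$ is independent of $r_a$, so it comes only from terms with $j=1$. This gives
\begin{equation} \label{eq:T}
\nu_0=s\mu_aT\;,\qquad T=\Big(1,\;\frac{f_a}{G\mu_a},\;0\Big)\;,\qquad T\cdot T=1\;.
\end{equation}
For $l\geq1$ the moment $\nu_l$ is $\mathcal O(G^2)$, and it is $\mathcal O(s^{l+1})$ by the bound $p\geq-j$. A shift of $\zeta$ by $T\cdot\nu_1/(s\mu_a)=\mathcal O(Gs)$ is therefore allowed, and we use it to set
\begin{equation} \label{eq:centre}
T\cdot\nu_1=0\;.
\end{equation}

For a local series $Y$, let $\Res Y$ be the coefficient of $r_a^{-2}$ in $\int_0^\pi Yd\theta$. It is the coefficient of the logarithmic divergence of $\int Y\,dR\,d\zeta$, and it vanishes on a divergence $\partial_AY^A$ if $Y^R=0$ on the axis. We will need three residues. The first two are
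\begin{equation} \label{eq:res12}
\Res\Big[\frac{R}{r_a}\big(u\cdot\partial_{r_a}\Phi-\Phi\cdot\partial_{r_a}u\big)\Big]=2\langle\nu,u\rangle\;,\qquad \Res\big[u\cdot\Phi_R\big]=2\langle\nu,u\rangle\;.
\end{equation}
The first is Green's identity. The second is immediate for a monopole, and it extends to all multipoles by integration by parts in $\zeta$.

For the third, consider a unit source $-1/r_0$ at $\zeta=\zeta_0$, with polar angle $\theta_0$, and expand $u$ in harmonics about that point. The term of degree one contributes $2u_\zeta(\zeta_0)(\cos\theta_0-1)$ to $\kappa$. A term of degree $l\geq2$ contributes a homogeneous function of degree $l-1$, which vanishes on the axis because $\partial_\zeta\kappa$ does. It gives no residue to $\kappa/R$, and re-expanding it about $\zeta=0$ only adds $\zeta$-derivatives. Summing over the source, $\kappa[\Phi,u]$ vanishes on both half-axes if and only if $\langle\nu,u_\zeta\rangle=0$. We call such a $u$ \textit{admissible}. Since $\cos\theta_0=\cos\theta-\zeta_0\sin^2\theta/r_a+\mathcal O(r_a^{-2})$, an admissible $u$ satisfies
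\begin{equation} \label{eq:res3}
\Res\frac{\kappa[\Phi,u]}{R}=-4\,\langle\nu,\zeta u_\zeta\rangle\;.
\end{equation}

We now return to $d$ dimensions. As coordinates we take $R$ and the series $\zeta$ just constructed, with $s=r_a^{-\ep}$ restored. By Section~\ref{sec:limit} we can expand in $\ep$ at fixed $s$. The scalars are $\Phi+\ep\,\Psi+\dots$, and $\sqrt g\,g^{AB}=\delta^{AB}+\ep\,h^{AB}+\dots$ with $h^{AB}$ traceless. Derivatives act as $\partial_A-\ep\,(\partial_A\ln r_a)\,s\partial_s$. Denoting $s\partial_s$ by a dot, the terms of order $\ep$ in the first of Eqs.~\eqref{eq:Rw} and in the scalar equation are
\begin{gather}
\partial_Ah^{AR}=\frac{e^{2k}-1}{R}\;,\label{eq:h}\\
\partial_A\Big[R\,\partial_A\Psi+R\,h^{AB}\partial_B\Phi-R\,(\partial_A\ln r_a)\,\dot\Phi\Big]-\frac{R}{r_a}\,\partial_{r_a}\dot\Phi+\Phi_R=0\;.\label{eq:Psi}
\end{gather}
We contract Eq.~\eqref{eq:Psi} with an admissible $u$ and take the residue, as one removes secular terms in a multiple-scale expansion. The unknown $\Psi$ drops out because $u$ is harmonic, and Eq.~\eqref{eq:res12} gives
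\begin{equation}
2\,\langle\dot\nu-\nu,u\rangle=-\Res\big[R\,h^{AB}\partial_Au\cdot\partial_B\Phi\big]=-\tfrac12\Res\big[h^{AR}\,\partial_A\kappa[\Phi,u]\big]\;.
\end{equation}
The last step uses Eq.~\eqref{eq:kappa} and $h^{\zeta\zeta}=-h^{RR}$. Since $\kappa$ vanishes on the axis, we can integrate by parts and eliminate $h^{AB}$ with Eq.~\eqref{eq:h}. We arrive at
\begin{equation} \label{eq:flow}
\langle\dot\nu-\nu,u\rangle=\frac14\Res\left[\kappa[\Phi,u]\;\frac{e^{2k}-1}{R}\right]\qquad\text{for every admissible }u\;.
\end{equation}
This equation involves only three-dimensional quantities.

As an example, take an isolated body and set $L=s\mu_a$. At lowest order $k=-L^2\sin^2\theta/(2r_a^2)$, and $u=Tr_a^2P_2$ gives $\kappa=-2Lr_a\sin^2\theta$. The right-hand side is $2L^3/3$, so that $T\cdot\nu_2=L^3/3$. This is the quadrupole of the Schwarzschild solution in Weyl coordinates.

\subsection{The rod solution}

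Let $\nu^*$ be the uniform distribution of density $T/2$ on $|\zeta|\leq L=s\mu_a$, and let $\Phi^*=TU+\Phi_{\rm reg}$ be the corresponding field. We claim that it solves Eq.~\eqref{eq:flow} whatever $\Phi_{\rm reg}$ is. At a given order in $G$ only finitely many Taylor coefficients contribute to the residue, so we may take $\Phi_{\rm reg}$ to be a polynomial.

Introduce spheroidal coordinates by $\zeta=\xi\eta$ and $R^2=(\xi^2-L^2)(1-\eta^2)$. The distances to the ends $\mathbf x_\pm$ of the rod are $r_\pm=\xi\mp L\eta$, and
\begin{equation}
U=\frac12\ln\frac{r_++\zeta-L}{r_-+\zeta+L}\;,\qquad e^{\kappa[U,U]}=\frac{\xi^2-L^2}{\xi^2-L^2\eta^2}\;,\qquad R\,dR\,d\zeta=(\xi^2-L^2\eta^2)\,d\xi\,d\eta\;.
\end{equation}
For a harmonic polynomial $v$, Eq.~\eqref{eq:kappa} shows that the derivative of $\kappa[\ln(r_\pm+\zeta\mp L),v]$ along a ray from $\mathbf x_\pm$ is $2(\partial_{r_\pm}v-v_\zeta)$. Therefore
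\begin{equation}
\kappa[U,v]=r_-I_--r_+I_++\text{const}\;,\qquad I_\pm(\mathbf x)=\int_0^1 v_\zeta\big(\mathbf x_\pm+\sigma(\mathbf x-\mathbf x_\pm)\big)\,d\sigma\;.
\end{equation}
The $I_\pm$ are polynomials in $\zeta$ and $R^2$, so $\kappa[U,v]$ is a polynomial in $\xi$ and $\eta$. So is $\kappa$ evaluated on two harmonic polynomials. Because $T\cdot T=1$, it follows that $2k=\kappa[U,U]+2\hat k$ with $\hat k$ a polynomial, and
\begin{equation} \label{eq:polyform}
\kappa[\Phi^*,u]\;e^{2k}\,\frac{dR\,d\zeta}{R}=\frac{\kappa[\Phi^*,u]}{1-\eta^2}\;e^{2\hat k}\,d\xi\,d\eta\;.
\end{equation}
For admissible $u$ the numerator vanishes at $\eta=\pm1$. The right-hand side is then polynomial at each order in $G$ and has no term $d\xi/\xi$. Passing from $(\xi,\eta)$ to $(r_a,\cos\theta)$ preserves the axis and only adds total derivatives, so the residue of \eqref{eq:polyform} is zero.

By Eq.~\eqref{eq:res3}, the right-hand side of Eq.~\eqref{eq:flow} thus reduces to $\langle\nu^*,\zeta u_\zeta\rangle$. The left-hand side has the same value, since $\langle\nu^*,u\rangle=\frac s2\int_{-\mu_a}^{\mu_a}T\cdot u(s\zeta)\,d\zeta$. This proves the claim.

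There is no other solution. Suppose that $\nu-\nu^*=\mathcal O(G^N)$, which holds for $N=2$. If $u$ is admissible for $\nu^*$, adding to it an $\mathcal O(G^{N-1})$ multiple of $\zeta T$ makes it admissible for $\nu$. This does not change the left-hand side of Eq.~\eqref{eq:flow}, by Eq.~\eqref{eq:centre}. The right-hand side is linear in $u$ and at least cubic in $\Phi=\mathcal O(G)$. Subtracting the equations for $\nu$ and $\nu^*$ gives
\begin{equation}
\big\langle(s\partial_s-1)(\nu-\nu^*),u\big\rangle=\mathcal O(G^{N+2})\;.
\end{equation}
This also holds for $u=\zeta T$, again by Eq.~\eqref{eq:centre}, and hence for every $u$. The term of order $G^N$ in $\nu-\nu^*$ is therefore linear in $s$. Only the monopole can be linear in $s$, and the two monopoles agree. By induction, $\nu=\nu^*$ to all orders.

\subsection{Forces}

The actual limit $d\to3$ corresponds to $s=1$. We have shown that near each body the singular parts of $\phi$ and $B$ are $U_a$ and $(f_a/\mu_a)U_a$, where $U_a$ is the potential of a rod of half-length $\mu_a$. The scalar $z$ has no singular part, because $T^3=0$. Order by order, $z-\zeta$ is then harmonic in all of Weyl's flat space and grows less than linearly. It is a constant, which we set to zero. In the same way, Liouville's theorem gives
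\begin{equation}
\phi=\sum_aU_a\;,\qquad B=\sum_a\frac{f_a}{\mu_a}\,U_a\;.
\end{equation}

To locate the rods, consider the conserved current $(z-z_a)\nabla\phi-\phi\nabla z$ in $d$ dimensions. Its flux around body $a$ can only come from a term $s/r_a^2$, which the bound $p\geq-j$ excludes. At $d=3$ this flux is proportional to the dipole moment of the rod about $z_a$. The rod is therefore centred at $z_a$.

Finally, $k$ vanishes on both sides of each body, so $\langle\nu,\partial_\zeta\Phi_{\rm reg}\rangle=0$. This says that $T\cdot\Phi_{\rm reg}=\sum_{b\neq a}U_b+(f_a/\mu_a)(z-z_a)$ takes the same value at the two ends of the rod, which is the equilibrium condition of a distorted black hole \cite{GH}. Thus
\begin{equation}
G\,\frac{\partial W}{\partial z_a}=-f_a=\frac12\sum_{b\neq a}\big[U_b(z_a+\mu_a)-U_b(z_a-\mu_a)\big]\;,\qquad U_b(z)=-\frac12\int_{z_b-\mu_b}^{z_b+\mu_b}\frac{dz'}{|z-z'|}\;.
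\end{equation}
These are the derivatives of Eq.~\eqref{eq:rods}. The term of order $G^N$ in $W$ is homogeneous of degree $-Nn$ in the positions, so Euler's identity recovers it from its gradient without any pole. This establishes Eq.~\eqref{eq:rods}, and with it Eq.~\eqref{eq:main}.

For two bodies, $\phi$ is the potential of the Bach--Weyl solution \cite{BW}. The spatial metric is different, because the stress of the multiplier $B$ replaces the strut. This was seen at first order in the light mass in Refs.~\cite{LiuZhang,Monteiro2}.

\section{Self-force expansion}

Let us compare with the known results, none of which was used above. Expanding Eq.~\eqref{eq:calW},
\begin{equation} \label{eq:series}
\mathcal W=\sum_{i,j\ \rm odd}\frac{(i+j-2)!}{i!\,j!}\,x_1^ix_2^j
=x_1\artanh x_2+\sum_{j\geq1}\frac{x_1^{2j+1}}{4j(2j+1)}\left[\frac{1}{(1-x_2)^{2j}}-\frac{1}{(1+x_2)^{2j}}\right]\;.
\end{equation}
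In the notation of Refs.~\cite{7PN,LiuZhang}, the correlators at $\lambda=0$ are $\bar\Gamma_{i,j}=(i+j-2)!$ when $i$ and $j$ are both odd, and zero otherwise. The term in $x_1^2$ vanishes, and the coefficient of $x_1^3$ is $x_2/[3(1-x_2^2)^2]$. Both agree with the dimensionally regularized computations of Refs.~\cite{LiuZhang,Monteiro2}.

To restore the masses, write $V/m_1=\sum_jq^jV_j(\alpha)$ with $q=m_1/m_2$ and $\alpha=Gm_2/r$. In the variables $t_a=(1-e_a^2)/(1+e_a^2)$, the last term of Eq.~\eqref{eq:main} is $(r/G)\artanh(t_1t_2)$, and the stationary point at $q=0$ is $t_1=\alpha$, $t_2=0$. Expanding about it, we find
\begin{align}
V_0&=\sqrt{\frac{1-\alpha}{1+\alpha}}-1\;,\qquad V_1=\frac12(\alpha V_0')^2\;,\qquad V_2=(\alpha V_0')^3\,\frac{3-3\alpha+\alpha^2+2\alpha^4}{6(1-\alpha^2)}\;,\\
V_3&=(\alpha V_0')^4\,\frac{3-12\alpha+18\alpha^2-4\alpha^3+3\alpha^4-8\alpha^5+8\alpha^6}{8(1-\alpha^2)^2}\;.
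\end{align}
The function $V_0$ is the exact Schwarzschild result, which Eq.~\eqref{eq:kuntz} misses. The functions $V_1$ and $V_2$ are those of Ref.~\cite{LiuZhang}, and $V_3$ is the first new order. Its expansion is $\frac38\alpha^4-3\alpha^5+\frac{27}{2}\alpha^6-44\alpha^7+\dots$. Exchange of the two masses requires the first three coefficients to equal those of $\alpha^4$ in $V_0$, $\alpha^5$ in $V_1$ and $\alpha^6$ in $V_2$, and they do.

\section{Nonperturbative properties}

\subsection{Absence of a critical distance}

With $\alpha_a=Gm_a/r$, Eq.~\eqref{eq:legendre} says that $GE/r$ is the stationary value of
\begin{equation}
\mathcal E(x_1,x_2)=\sum_ax_a\Big(1-\ln\frac{x_a}{\alpha_a}\Big)-\mathcal W(x_1,x_2)\;.
\end{equation}
By Eq.~\eqref{eq:xpm}, the physical range $0<e_a<1$ corresponds to the triangle $x_a>0$, $x_+<1$, where the rods do not overlap. Set $A_\pm=1/[2(1-x_\pm^2)]$. The Hessian $H$ of $-\mathcal E$ has diagonal entries $1/x_a+A_+-A_->0$ and off-diagonal entries $A_++A_-$, so that
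\begin{equation} \label{eq:jac}
\mathcal J\equiv x_1x_2\det H=1+\frac{x_1x_2\,(2x_+-1)}{(1-x_+^2)(1-x_-^2)}\;.
\end{equation}
For $x_+\geq1/2$ we have $\mathcal J\geq1$. For $x_+<1/2$ we have $x_1x_2<1/16$ and the denominator exceeds $9/16$, so $\mathcal J>8/9$. Hence $\mathcal E$ is strictly concave.

Moving a small distance $\sigma$ into the triangle from any boundary point, corners included, increases $\mathcal E$ by a positive multiple of $\sigma\ln(1/\sigma)$. The maximum is thus interior, and it is the only stationary point. We conclude that \textit{for all positive masses and every $r>0$, Eq.~\eqref{eq:poly} has exactly one solution with $0<e_a<1$.} It is analytic in $r$ because $\mathcal J\neq0$. The force \eqref{eq:force} is always attractive. Since $\mathcal E=\mathcal O(\ln r)$ as $r\to0$, the potential tends to $-(m_1+m_2)$ in that limit.

For equal masses, with $M=m_1+m_2$, the common redshift obeys the quintic equation
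\begin{equation}
\frac{GM}{r}\,(e^5+e)+e^4-1=0\;,
\end{equation}
whose left-hand side increases with $e>0$. The root of Eq.~\eqref{eq:kuntz} is lost at $r=3\sqrt3\,GM/2$, where $e\simeq0.58$ \cite{Kuntz}. The full solution is smooth there, with $e\simeq0.84$.

The effect of the bulk vertices is clearest for small $q$. The SF expansion breaks down when $1-\alpha\sim q^{2/3}$ \cite{LiuZhang}. In this region $e_1\sim q^{1/3}$, and Eq.~\eqref{eq:poly} gives $q\simeq4e_1(1-e_2)$ and $1-\alpha\simeq2e_1^2-(1-e_2)$. The same scaling applies to Eq.~\eqref{eq:kuntz} near $\alpha=1/2$. At leading order the two theories reduce to
\begin{equation}
8e_1^3-4(1-\alpha)\,e_1-q=0\quad\text{(all vertices)}\;,\qquad 2e_1^3-2(1-2\alpha)\,e_1+q=0\quad\text{(no bulk vertices)}\;.
\end{equation}
The backreaction term has opposite signs. The second cubic loses its positive roots as $\alpha$ grows, while the first always has exactly one. At the Schwarzschild horizon $\alpha=1$, where the redshift of a test mass vanishes, we find $e_1\simeq q^{1/3}/2$.

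\subsection{Convergence of the post-Newtonian series}

The branch point reappears at negative $G$. Set $\bar\alpha_a=-\alpha_a$ and $\bar x_a=-x_a$. Since $\mathcal W$ is even, the einbein equations become $\bar x_a=\bar\alpha_a\exp[\partial_a\mathcal W(\bar x)]$. The coefficients of $\mathcal W$ in Eq.~\eqref{eq:series} are nonnegative, so the same is true of those of $\bar x_a(\bar\alpha)$. With $\partial V/\partial m_a=e_a-1$, this shows that the PN series of $V$ alternates in sign for every mass ratio. By Pringsheim's theorem, its radius of convergence is set by the first singularity at negative $G$.

Along this direction the $\bar x_a$ increase, and the solution is analytic as long as $\mathcal J>0$ and $\bar x_+<1$. Equation~\eqref{eq:jac} shows that $\mathcal J$ vanishes before $\bar x_+$ reaches $1$. At that point the positive matrix $K_{ab}=\bar x_b\,\partial_a\partial_b\mathcal W$ has largest eigenvalue $1$, with a positive left eigenvector. The relation $\sum_b(\delta_{ab}-K_{ab})\,d\ln\bar x_b/d\ln|G|=1$ then has no finite solution, so the point is singular. The radius of convergence is therefore fixed, for any mass ratio, by the first point at which
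\begin{equation}
(1-x_+^2)(1-x_-^2)=x_1x_2\,(1-2x_+)\;,\qquad x_a<0\;.
\end{equation}
For equal masses this reads $(x_+-2)(2x_+^2-x_+-2)=0$, so that $x_+=(1-\sqrt{17})/4$ and $e^4=4+\sqrt{17}$. Using $GM/r=x_+/e$, the series converges for $r>r_*$ and diverges for $r<r_*$, where
\begin{equation}
r_*=\frac{4\,(4+\sqrt{17})^{1/4}}{\sqrt{17}-1}\;GM\simeq2.16\,GM\;.
\end{equation}
The potential itself is analytic at $r_*$.

\section{Conclusion}

We have completed the resummation of Ref.~\cite{Kuntz} in the static sector. In the exact harmonic gauge, the bulk vertices turn each point source into a uniform rod, whatever the axisymmetric tidal field. This answers the question of Ref.~\cite{LiuZhang} at all SF orders and extends the answer to any number of collinear bodies. The two-body problem is still described by two einbeins and polynomial equations, but the critical distance is gone. The PN series has a finite radius of convergence because of a singularity at negative $G$.

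The static potential is an off-shell, gauge-dependent quantity, and our conclusions are limited accordingly. They show that the critical distance of the truncated theory is not a gauge-independent feature of GR. They do not concern the formation of a common apparent horizon, and they do not decide the fate of the critical circular orbit of Ref.~\cite{Kuntz}, which requires the velocity-dependent sectors. We have also not obtained a closed form at $\lambda=1$. The multiplier then interacts with $z$, and the elliptic functions found at 2SF order \cite{LiuZhang,Monteiro2} show that the answer is more complicated. An extension of Eq.~\eqref{eq:flow} to that case would be a natural next step.

\end{document}
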